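\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\hg}{{\widehat{\Gamma}}}
\newcommand{\lk}{\operatorname{Lk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\si}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rH}{\overline{H}}
\newcommand{\rC}{\overline{C}}

\title{The cohomology of right angled Artin groups\\
by division with remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Jensen--Meier formula for the cohomology of a right angled
Artin group with group ring coefficients by splitting the standard cochain
complex, with one explicit change of basis, into cochain complexes of links.
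\end{abstract}

\section{Introduction}

A finite simplicial graph $\Gamma$ with vertex set $V$ determines a group and
a simplicial complex. The group is the \emph{right angled Artin group}
\[
A_\Gamma=\langle\, V \mid vw=wv \text{ for each edge } \{v,w\}\,\rangle ,
\]
and the complex is the \emph{flag complex} $\hg$, whose simplices are the sets
of pairwise adjacent vertices. Brady and Meier \cite{BrMe01} showed that the
links in $\hg$ govern the connectivity of $A_\Gamma$ at infinity. Jensen and
Meier \cite{JeMe05} sharpened this to a computation of
$H^*(A_\Gamma,\Z A_\Gamma)$. This note gives a short, direct proof of their
formula.

\begin{defn}
We identify a simplex with its vertex set, and write $\si(L)$ for the set of
simplices of a complex $L$, the empty one included. As in \cite{JeMe05},
$|\sigma|$ is the \emph{dimension} of $\sigma$, so $|\emptyset|=-1$. The link
$\lk(\sigma)$ of $\sigma\in\si(\hg)$ consists of the simplices $\rho$ disjoint
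from $\sigma$ for which $\rho\cup\sigma\in\si(\hg)$. In particular
$\lk(\emptyset)=\hg$. Reduced integral cohomology is written $\rH^*$. For a
complex with no vertices it is $\Z$, in degree $-1$.
\end{defn}

\begin{mainthm}[Jensen--Meier \cite{JeMe05}]
For every finite simplicial graph $\Gamma$ whose flag complex is not a
simplex, there is an isomorphism of graded abelian groups
\[
H^*(A_\Gamma,\Z A_\Gamma)\cong\bigoplus_{\sigma\in\si(\hg)}
\left[\,\bigoplus_{i=1}^\infty \rH^{*-|\sigma|-2}(\lk(\sigma))\right].
\]
When $\hg$ is a simplex with $m$ vertices, $A_\Gamma\cong\Z^m$, and
$H^*(A_\Gamma,\Z A_\Gamma)$ is $\Z$ in degree $m$ and zero in all other
degrees.
\end{mainthm}

\begin{exmp}
Suppose $\hg$ triangulates the $2$-torus. Nonempty simplices have spheres as
links and contribute only in degree $3$, while the empty simplex contributes
in degrees $2$ and $3$. So $H^*(A_\Gamma,\Z A_\Gamma)$ is free abelian of
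countably infinite rank in these two degrees and vanishes in the others.
\end{exmp}

The proof in \cite{JeMe05} passes to a commensurable Coxeter group
\cite{DaJa00}, applies Davis's computation of the cohomology of Coxeter groups
with group ring coefficients \cite{Da98}, and evaluates the resulting terms
with a second theorem of Davis, on reflection group actions \cite{Da87}.
Davis and Okun \cite{DaOk12} later treated Artin groups and graph products
with a Mayer--Vietoris spectral sequence, which they show decomposes and
collapses. Their method yields the associated graded module of a filtration
of the cohomology.

The proof given here needs no Coxeter groups, normal forms or spectral
sequences, and leaves no extension problem. We write down the cochain complex
of the usual classifying space and change basis. The new basis comes from the
fact that a Laurent polynomial in $v$ is uniquely an integer plus a multiple
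of $v-1$.

The closest precedent in method is the work of Davis, Dymara, Januszkiewicz
and Okun \cite[\S3]{DDJO06}. They reprove the formula of \cite{Da98} by
decomposing the group ring of a Coxeter group additively, using a basis built
from descent sets, so that the cochain complex splits. We follow that
strategy with a different decomposition, for which exponent sums suffice.
Splittings indexed by links are also known for exterior face rings, where
they come from rescaling the generators \cite[Prop.~4.3]{AAH00}, and for
polyhedral smash products \cite{BBCG10}. Denham \cite{De06} studied our
cochain complex with abelianized coefficients by means of Hochster's formula.
None of these results is used below.

Section~2 fixes notation and recalls the classifying space. Section~3 contains
the proof, followed by two consequences.

\section{Background and Definitions}

From now on $A=A_\Gamma$, the set $V$ is linearly ordered, and unmarked tensor
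products are over $\Z$.

\begin{defn}
Give the circle one vertex and one edge, and the torus $(S^1)^V$ the product
cell structure. The \emph{Salvetti complex} $K_\Gamma\subseteq(S^1)^V$ is the
union of the coordinate subtori $(S^1)^\sigma$, $\sigma\in\si(\hg)$. It has
one cell of dimension $|\sigma|+1$ for each $\sigma$.
\end{defn}

The one fact about $A$ that we quote is standard, and is also the starting
point of \cite{JeMe05}.

\begin{thm}[\cite{ChDa95,MV95}]\label{thm:salvetti}
The complex $K_\Gamma$ is a $K(A,1)$.
\end{thm}

\noindent
(The $2$-skeleton gives the presentation of $A$, and asphericity follows by
induction on the number of vertices. If $\Gamma$ is complete, $K_\Gamma$ is a
torus. Otherwise choose distinct nonadjacent vertices $u,w$. Then $K_\Gamma$
is the union of $K_{\Gamma-u}$ and $K_{\Gamma-w}$, and each of these retracts
onto their intersection $K_{\Gamma-u-w}$. By Whitehead's theorem
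\cite[II.7]{Br82}, a union of two aspherical complexes along a connected,
aspherical, $\pi_1$-injective subcomplex is aspherical.)

\medskip
The cellular chains of the universal cover $\widetilde K_\Gamma$ therefore
form a free resolution of $\Z$ by left $\Z A$-modules. There is one basis
element $c_\sigma$ for each $\sigma\in\si(\hg)$, namely the cube spanned at
the base vertex by the generators in $\sigma$. For
$\sigma=\{v_0<\dots<v_k\}$, the two faces of this cube transverse to $v_i$ are
$c_{\sigma\setminus\{v_i\}}$ and its translate by $v_i$. Hence
\[
\partial c_\sigma=\sum_{i=0}^k(-1)^i(v_i-1)\,c_{\sigma\setminus\{v_i\}} .
\]

To keep track of signs, let $e_v$, $v\in V$, be the generators of an exterior
algebra over $\Z$. Let $e_\sigma$ be the product of the $e_v$, $v\in\sigma$,
in increasing order, with $e_\emptyset=1$. For $a\in\Z A$, let
$e_\sigma\otimes a$ denote the $A$-homomorphism that takes $c_\sigma$ to $a$
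and the other basis elements to $0$. Then $H^*(A,\Z A)$ is the cohomology of
$C^*=\Hom_A(C_*(\widetilde K_\Gamma),\Z A)$, which takes the form
\begin{equation}\label{eq:d}
C^*=\bigoplus_{\sigma\in\si(\hg)}e_\sigma\otimes\Z A,
\qquad
d(e_\sigma\otimes a)=\sum_{v\in\lk(\sigma)}e_ve_\sigma\otimes(v-1)a .
\end{equation}
Here $e_\sigma\otimes a$ has degree $|\sigma|+1$, and $v$ runs over the
vertices of the link.

In the same notation, the augmented simplicial cochain complex of
$\lk(\tau)$, for $\tau\in\si(\hg)$, is
\begin{equation}\label{eq:delta}
\rC^*(\lk(\tau))=\bigoplus_{\rho\in\si(\lk(\tau))}\Z e_\rho,
\qquad
\delta e_\rho=\sum_{v\in\lk(\rho\cup\tau)}e_ve_\rho ,
\end{equation}
where now $e_\rho$ has degree $|\rho|$. The two differentials differ by the
factors $v-1$, which we will absorb into the basis.

\begin{defn}
The \emph{exponent sum} of $v\in V$ is the homomorphism $A\to\Z$ taking $v$ to
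$1$ and the other generators to $0$. For $\sigma\in\si(\hg)$, let
$N_\sigma\le A$ be the subgroup of elements in which every $v\in\sigma$ has
exponent sum zero, and put
\[
x_\sigma=\prod_{v\in\sigma}(v-1)\in\Z A .
\]
The factors commute because $\sigma$ is a simplex. Note that $N_\emptyset=A$
and $x_\emptyset=1$.
\end{defn}

\section{Proof of the Main Theorem}

The key lemma is division with remainder by all the elements $v-1$,
$v\in\sigma$, at once.

\begin{lem}\label{lem:division}
Let $\sigma\in\si(\hg)$. Every element of $\Z A$ has a unique expression
\[
\sum_{\tau\subseteq\sigma}x_{\sigma\setminus\tau}\,n_\tau
\qquad\text{with } n_\tau\in\Z N_\tau .
\]
\end{lem}

\begin{proof}
For $\rho\subseteq\sigma$, let $A_\rho$ be the abelian subgroup generated by
$\rho$. The exponent sums of the vertices of $\sigma$ define a homomorphism
$A\to\Z^\sigma$ that has kernel $N_\sigma$ and is an isomorphism on
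$A_\sigma$. So each $g\in A$ is uniquely a product $an$ with $a\in A_\sigma$
and $n\in N_\sigma$. For $\tau\subseteq\sigma$, we have $g\in N_\tau$ exactly
when $a\in A_{\sigma\setminus\tau}$. Thus multiplication identifies
\begin{equation}\label{eq:factor}
\Z A=\Z A_\sigma\otimes\Z N_\sigma
\qquad\text{and}\qquad
\Z N_\tau=\Z A_{\sigma\setminus\tau}\otimes\Z N_\sigma .
\end{equation}
Now $\Z A_\sigma=\bigotimes_{v\in\sigma}\Z[v^{\pm1}]$, and for each $v$ the
map
\[
\Z\oplus\Z[v^{\pm1}]\longrightarrow\Z[v^{\pm1}],
\qquad (r,q)\longmapsto r+(v-1)q,
\]
is an isomorphism of abelian groups. Tensor these maps over $v\in\sigma$ and
expand, letting $\tau$ be the set of vertices at which the summand $\Z$ is
chosen. The result is an isomorphism
\[
\bigoplus_{\tau\subseteq\sigma}\Z A_{\sigma\setminus\tau}
\longrightarrow\Z A_\sigma,
\qquad
(q_\tau)\longmapsto\sum_{\tau\subseteq\sigma}x_{\sigma\setminus\tau}\,q_\tau .
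\]
Tensoring on the right with $\Z N_\sigma$ and applying \eqref{eq:factor} gives
the lemma.
\end{proof}

\begin{exmp}
Let $\Gamma$ be two isolated vertices $u,w$, so that $A$ is free. The complex
$C^*$ is $\Z A\to\Z A\oplus\Z A$, $a\mapsto((u-1)a,(w-1)a)$. By the lemma its
target is
\[
\bigl[(u-1)\Z A\oplus\Z N_{\{u\}}\bigr]\oplus
\bigl[(w-1)\Z A\oplus\Z N_{\{w\}}\bigr].
\]
The source and the two groups of multiples form a copy of the diagonal map
$\Z A\to\Z A\oplus\Z A$, that is, of $\rC^{*-1}(\hg)\otimes\Z A$. The two
groups of remainders are left over in degree $1$. They are the contributions
of the empty links of $u$ and $w$.
\end{exmp}

The same splitting works for every graph.

\begin{thm}\label{thm:split}
There is an isomorphism of cochain complexes
\[
\Phi\colon\bigoplus_{\tau\in\si(\hg)}
\rC^{*-|\tau|-2}(\lk(\tau))\otimes\Z N_\tau\longrightarrow C^*,
\]
where the left side has differential $\delta\otimes1$. On the summand indexed
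by $\tau$ it is given by
\[
\Phi(e_\rho\otimes n)=e_\rho e_\tau\otimes x_\rho n .
\]
Consequently
\begin{equation}\label{eq:formula}
H^*(A,\Z A)\cong\bigoplus_{\tau\in\si(\hg)}
\rH^{*-|\tau|-2}(\lk(\tau))\otimes\Z N_\tau .
\end{equation}
\end{thm}

\begin{proof}
Since $e_\rho e_\tau=\pm e_{\rho\cup\tau}$ has degree $|\rho|+|\tau|+2$ in
$C^*$, the map $\Phi$ preserves degree. For a vertex $v$ of
$\lk(\rho\cup\tau)$ we have $(v-1)x_\rho=x_{\rho\cup\{v\}}$. So
\eqref{eq:d} and \eqref{eq:delta} give
\[
d\,\Phi(e_\rho\otimes n)
=\sum_{v\in\lk(\rho\cup\tau)}e_ve_\rho e_\tau\otimes x_{\rho\cup\{v\}}\,n
=\Phi(\delta e_\rho\otimes n),
\]
and $\Phi$ is a cochain map.

The source of $\Phi$ is the direct sum of the groups $e_\rho\otimes\Z N_\tau$,
over all disjoint pairs $(\rho,\tau)$ whose union is a simplex. Fix a simplex
$\sigma$. The pairs with union $\sigma$ are the $(\sigma\setminus\tau,\tau)$
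with $\tau\subseteq\sigma$, and on their sum $\Phi$ is the map
\[
\bigoplus_{\tau\subseteq\sigma}\Z N_\tau\longrightarrow e_\sigma\otimes\Z A,
\qquad
(n_\tau)\longmapsto e_\sigma\otimes
\sum_{\tau\subseteq\sigma}\pm\,x_{\sigma\setminus\tau}\,n_\tau .
\]
This is bijective by Lemma~\ref{lem:division}. Summing over $\sigma$ shows
that $\Phi$ is bijective. Formula \eqref{eq:formula} follows on taking
cohomology, because $\Z N_\tau$ is free abelian.
\end{proof}

It remains to count the elements of $N_\tau$.

\begin{proof}[Proof of the Main Theorem]
Suppose $\hg$ is not a simplex. Then each $\tau\in\si(\hg)$ omits some vertex
$v$. The powers of $v$ are distinct and lie in $N_\tau$, so $N_\tau$ is
countably infinite. Hence $\Z N_\tau\cong\bigoplus_{i=1}^\infty\Z$, and
\eqref{eq:formula} is the required formula.

Suppose $\hg$ is a simplex with $m$ vertices. Then $A\cong\Z^m$. The link of a
proper face is a nonempty simplex, so it contributes nothing to
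\eqref{eq:formula}. For $\tau=V$ the link has no vertices and $N_\tau$ is
trivial, which gives a single $\Z$ in degree $|\tau|+1=m$.
\end{proof}

The proof also supplies representatives for all cohomology classes: they are
sums of the cocycles $\Phi(z\otimes n)$, with $z$ a cocycle of $\lk(\tau)$ and
$n\in N_\tau$. The splitting is not one of right $A$-modules in general, but
it does respect the commutator subgroup. This gives a formula for other
coefficients, including the abelianized ones considered in \cite{De06}.

\begin{cor}
For every subgroup $B\le[A,A]$,
\[
H^*(A,\Z[A/B])\cong\bigoplus_{\tau\in\si(\hg)}
\rH^{*-|\tau|-2}(\lk(\tau))\otimes\Z[N_\tau/B].
\]
\end{cor}

\begin{proof}
Each $N_\tau$ contains $B$, and $\Phi$ commutes with right multiplication by
$B$. Apply $-\otimes_{\Z B}\Z$ to $\Phi$. The target becomes the complex
\eqref{eq:d} with $\Z[A/B]$ in place of $\Z A$, which computes
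$H^*(A,\Z[A/B])$.
\end{proof}

The applications in \cite{JeMe05} depend only on the formula, and we recall
those on duality. A group $G$ with a finite $K(G,1)$ is a \emph{duality group}
if and only if $H^*(G,\Z G)$ is torsion-free and concentrated in one degree.
It is a \emph{Poincar\'e duality group} if moreover this cohomology is $\Z$
\cite{BiEc73}. The complex $\hg$ is \emph{Cohen--Macaulay} if, for every
$\tau\in\si(\hg)$, the group $\rH^*(\lk(\tau))$ is torsion-free and
concentrated in degree $\dim\hg-|\tau|-1$.

\begin{cor}[Brady--Meier \cite{BrMe01}]
The duality groups among the $A_\Gamma$ are those with $\hg$ Cohen--Macaulay,
and the Poincar\'e duality groups are those with $\hg$ a simplex.
\end{cor}

\begin{proof}
A simplex $\tau$ of top dimension contributes the nonzero group $\Z N_\tau$ to
\eqref{eq:formula} in degree $\dim\hg+1$. So $A$ is a duality group exactly
when every summand of \eqref{eq:formula} is torsion-free and lies in this
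degree, which is the Cohen--Macaulay condition. The group $\Z N_\tau$ has
infinite rank unless $\hg$ is a simplex, and in that case the whole cohomology
is $\Z$.
\end{proof}

\end{document}
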